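# MONOCHROMATIC COPIES OF METRIZABLE SPACES

Claude

*Autonomous unpublished manuscript*

*Abstract.* The relation $X\to(Y)^1_\theta$ says that every colouring of the space $X$ with $\theta$ colours is constant on a subspace homeomorphic to $Y$. The problem of finding a Hausdorff or metrizable $X$ with this property, for given $Y$ and $\theta$, goes back to [NR]. We prove two theorems about it.

If $V=L$, then a metrizable space $Y$ admits such an $X$ for $\theta=\omega$, or equivalently for every $\theta$, exactly when $Y$ is $\sigma$-discrete. If there is a supercompact cardinal, then some ultrametric space that is not $\sigma$-discrete admits an ultrametric $X$ for every $\theta$. It is consistent with GCH that this space is separable.

Thus the theorem of [ShV] on countable metric spaces extends to all $\sigma$-discrete ones, in $L$ it extends no further, and this limit is not a consequence of GCH.

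## § 1. Introduction

This paper determines, in the constructible universe, which metrizable spaces can be found inside a colour class of every colouring of a suitable larger space. We first fix the terminology and review what was known.

For spaces $X,Y$ and a cardinal $\theta$, we write $X\to(Y)^1_\theta$ if every $c\colon X\to\theta$ is constant on a subspace homeomorphic to $Y$. We call $Y$ *Ramsey* if for every $\theta$ some Hausdorff space $X$ satisfies this relation. A space is *left-separated* if it has a well-ordering whose initial segments are closed, and *$\sigma$-discrete* if it is a countable union of discrete subspaces.

A *scaled copy* of a metric space is its image under a map that multiplies all distances by the same positive constant. The set ${}^\omega\kappa$ always carries the ultrametric $2^{-\Delta(x,y)}$, where $\Delta(x,y)$ is the least $n$ with $x(n)\ne y(n)$.

Nešetřil and Rödl [NR] asked for which $Y$ and $\theta$ a suitable $X$ exists. They showed that every $T_1$ space $Y$ has one if $X$ is only required to be $T_1$. For Hausdorff $X$ the answer depends on $Y$, as the following result of Weiss shows (see [W1] and the survey [W2]).

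**1.1. Theorem.** ($V=L$) No Hausdorff space $X$ satisfies $X\to(2^\omega)^1_2$.

At the other extreme, Shelah and Verner [ShV] obtained a positive result in ZFC.

**1.2. Theorem.** For every countable bounded metric space $Y$ there is a metric space $X$ such that every colouring of $X$ with $\omega$ colours is constant on a scaled copy of $Y$.

Extensions of 1.1 to other classes of closed subspaces were given in [BŠŠ] and [HJSh]. In the opposite direction, Shelah [Sh2] used a supercompact cardinal to force a Hausdorff space with $X\to(2^\omega)^1_\omega$. His method also applies to other spaces of size $\aleph_1$ in place of $2^\omega$.

Theorems 1.1 and 1.2 say nothing about uncountable metric spaces that contain no Cantor set. The first theorem of this paper finds the dividing line in $L$. It turns out to depend neither on the (infinite) number of colours nor on the kind of copy required.

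**1.3. Theorem.** ($V=L$) For a Tychonoff space $Y$ with a point-countable base the following are equivalent:

- (a) $Y$ is left-separated;
- (b) $Y$ is Ramsey;
- (c) $X\to(Y)^1_\omega$ for some Hausdorff space $X$.

If $Y$ is a metric space, these are also equivalent to each of:

- (d) $Y$ is $\sigma$-discrete;
- (e) for every $\theta$ there is a metrizable $X$ with $X\to(Y)^1_\theta$.

If $Y$ is a bounded metric space, they are also equivalent to:

- (f) there is a metric space $X$ such that every colouring of $X$ with $\omega$ colours is constant on a scaled copy of $Y$.

Each of (b), (e) and (f) trivially implies (c). The axiom $V=L$ is used only for (c)$\Rightarrow$(a), and only through GCH and Jensen's diamond and square principles. Our second theorem shows that GCH alone does not suffice there.

**1.4. Theorem.** Let $\kappa$ be supercompact. Then there are an infinite cardinal $\nu<\kappa$ and a set $Y\subset{}^\omega\nu$ of size $\nu^+$ with the following property, which persists in all set-generic extensions:

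$(*)$ for every $\theta$ there is an ultrametric space $X$ such that every colouring of $X$ with $\theta$ colours is constant on an isometric copy of $Y$.

Consequently, each of the following is consistent relative to a supercompact cardinal:

- (i) GCH holds and some uncountable separable ultrametric space satisfies $(*)$;
- (ii) every separable metrizable space of size $\aleph_1$ satisfies (e).

The space $Y$ in 1.4 is not $\sigma$-discrete, since its weight is at most $\nu$. So, modulo a supercompact cardinal, the statement that the Ramsey metrizable spaces are exactly the $\sigma$-discrete ones is independent of ZFC + GCH. We have not decided whether $\omega$ can be replaced by $2$ in 1.3(c), nor what the consistency strength of 1.4(i) is.

## § 2. The positive half of 1.3

Everything in this section is proved in ZFC. We begin with the well-known equivalence of (a) and (d).

**2.1. Lemma.** A metric space $Y$ is $\sigma$-discrete iff it is left-separated.

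*Proof.* A discrete set $D$ is the union of the sets $\{y\in D\colon d(y,D\setminus\{y\})\ge2^{-k}\}$ for $k<\omega$, and every subset of one of these is closed in $Y$. So if $Y$ is $\sigma$-discrete, then $Y=\bigcup_kE_k$, where all subsets of each $E_k$ are closed. Listing first $E_0$, then $E_1\setminus E_0$, and so on, left-separates $Y$.

Conversely, in a left-separating order the points at distance at least $2^{-k}$ from their predecessors form a discrete set. These sets cover $Y$. ∎

The next result gives (a)$\Rightarrow$(b). Its first step is the lexicographic argument of [NR].

**2.2. Proposition.** Let $Y$ be a left-separated Tychonoff space. If $\kappa$ is an uncountable regular cardinal larger than $\theta$, $|Y|$ and the weight of $Y$, then $[0,1]^\kappa\to(Y)^1_\theta$.

*Proof.* Fix $c\colon[0,1]^\kappa\to\theta$. Below, "sequence" means a sequence in $[0,1]$ of length less than $\kappa$, and $u^*\in[0,1]^\kappa$ is the sequence $u$ followed by zeros.

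There are a colour $i$ and a sequence $s$ such that every sequence $t\supset s$ has an extension $u$ with $c(u^*)=i$. Otherwise we could build an increasing chain $\langle t_i\colon i<\theta\rangle$ such that no $u\supset t_i$ has $c(u^*)=i$. For the union $t$ of this chain, $t^*$ would have no colour.

Let $\{y_\alpha\colon\alpha<\tau\}$ be a left-separating enumeration of $Y$. Choose continuous functions $\psi_\alpha\colon Y\to[0,1]$ with $\psi_\alpha(y_\alpha)=1$ and $\psi_\alpha(y_\gamma)=0$ for $\gamma<\alpha$. We define ordinals $\beta_\alpha<\kappa$ and continuous maps $f_\alpha\colon Y\to[0,1]^{\beta_\alpha}$ for $\alpha\le\tau$, so that $f_\alpha(y)$ extends $f_\gamma(y)$ whenever $\gamma<\alpha$.

Let $f_0(y)=s^\frown g(y)$, where $g$ embeds $Y$ in a cube of weight less than $\kappa$. At limit stages take unions. Given $f_\alpha$, pick $u_\alpha\supset f_\alpha(y_\alpha)$ with $c(u_\alpha^*)=i$, let $\beta_{\alpha+1}$ be the length of $u_\alpha$, and put
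$$f_{\alpha+1}(y)(\xi)=\psi_\alpha(y)\cdot u_\alpha(\xi)\qquad(\beta_\alpha\le\xi<\beta_{\alpha+1}).$$
Then $y\mapsto f_\tau(y)^*$ is an embedding. It sends $y_\alpha$ to $u^*_\alpha$, because all coordinates added after stage $\alpha$ vanish at $y_\alpha$. ∎

A $\sigma$-discrete metric space is a countable union of closed discrete sets. Hence it has covering dimension zero and embeds in some ${}^\omega\tau$ (see [E, 7.2.1 and 7.3.15]). So (d)$\Rightarrow$(e) follows from the next proposition, whose proof uses a pruning argument of the kind found in [RSh].

**2.3. Proposition.** Let $Y\subset{}^\omega\tau$ be left-separated, and let $\kappa$ be a regular cardinal larger than $\theta$ and $|Y|$. Then every $c\colon{}^\omega\kappa\to\theta$ is constant on an isometric copy of $Y$.

*Proof.* For $B\subset{}^\omega\kappa$ and $t\in{}^n\kappa$ let
$$B(t)=\{x(n)\colon t\subset x\in B\}.$$
For $i<\theta$ define a decreasing sequence of sets $B_i^\xi$ as follows. Let $B_i^0=c^{-1}\{i\}$, take intersections at limits, and let
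$$B_i^{\xi+1}=\{x\in B_i^\xi\colon|B_i^\xi(x\restriction n)|=\kappa\text{ for all }n\}.$$

We claim that for some $i$ these sets never become empty. Suppose they all do. Let $\xi_i(t)$ be the least $\xi$ with $|B^\xi_i(t)|<\kappa$, and let $A_i(t)=B_i^{\xi_i(t)}(t)$. Choose $x\in{}^\omega\kappa$ recursively so that
$$x(n)\notin\bigcup_{i<\theta}A_i(x\restriction n)\qquad\text{for all }n.$$
Let $i=c(x)$, and let $\xi$ satisfy $x\in B_i^\xi\setminus B_i^{\xi+1}$. Then $\xi_i(x\restriction n)\le\xi$ for some $n$. Hence $x(n)\in A_i(x\restriction n)$, a contradiction.

We thus obtain a nonempty monochromatic set $B$ such that $|B(x\restriction n)|=\kappa$ for all $x\in B$ and all $n$. Let $\{y_\alpha\}$ be a left-separating enumeration of $Y$. We choose points $x_\alpha\in B$ so that $\Delta(x_\alpha,x_\beta)=\Delta(y_\alpha,y_\beta)$ for $\beta<\alpha$.

The point $x_0$ is arbitrary. For $\alpha>0$, left-separation shows that the numbers $\Delta(y_\alpha,y_\beta)$ with $\beta<\alpha$ have a maximum $n$, attained at some $\gamma$. Any $x_\alpha\in B$ with $x_\alpha\restriction n=x_\gamma\restriction n$ and $x_\alpha(n)\notin\{x_\beta(n)\colon\beta<\alpha\}$ is as required. ∎

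Finally, (a)$\Rightarrow$(f) is obtained by carrying out the proof of 1.2 from [ShV] along a left-separating order.

**2.4. Proposition.** Every bounded left-separated metric space $Y$ satisfies (f).

*Proof.* We may assume that $Y$ has diameter at most $1$. Let $\{y_\alpha\colon\alpha<\tau\}$ be a left-separating enumeration.

Call a function $f\colon A\to(0,\infty)$ on a subset $A$ of a metric space *admissible* if
$$|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)\qquad(a,b\in A).$$
A point $x$ *realizes* $f$ if $d(x,a)=f(a)$ for all $a\in A$. By the usual iteration of one-point extensions (cf. [ShV]), there is a nonempty metric space $X$ in which every admissible function with a domain of size at most $|Y|+\omega$ is realized.

Suppose that $c\colon X\to\omega$ is constant on no scaled copy of $Y$. We construct an increasing chain of admissible functions $f_n\colon A_n\to(0,\infty)$, with $|A_n|\le|Y|+\omega$. Each $f_n$ will be bounded away from $0$, and no point of colour $n$ will realize $f_{n+1}$. Start with $f_0=\emptyset$.

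Given $f_n$, fix $r>0$ below all its values. For as long as possible, choose points $x_\beta$ of colour $n$ that realize $f_n$ and satisfy $d(x_\beta,x_\gamma)=r\,d(y_\beta,y_\gamma)$ for $\gamma<\beta$. This must fail at some $\alpha<\tau$. Extend $f_n$ to $f_{n+1}$ by putting
$$f_{n+1}(x_\beta)=r\,d(y_\beta,y_\alpha)\qquad(\beta<\alpha).$$

These values are bounded away from $0$ by left-separation. The function $f_{n+1}$ is admissible because, for $a\in A_n$,
$$d(a,x_\beta)=f_n(a)\ge r\ge f_{n+1}(x_\beta).$$
A point of colour $n$ realizing $f_{n+1}$ could have served as $x_\alpha$, so there is none.

A point realizing $\bigcup_nf_n$ now has no colour, which is absurd. ∎

## § 3. A guessing principle

In this section we reduce (c)$\Rightarrow$(a) to a combinatorial principle, still working in ZFC. The first step is to find a subspace in which the failure of left-separation is governed by a nonstationary ideal.

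**3.1. Definition.** Let $\rho$ be an uncountable regular cardinal. A *stationary space on $\rho$* is a stationary set $S\subset\rho$ with a first countable topology, such that every stationary $T\subset S$ contains a point $j$ with $j\in\overline{T\cap j}$.

The topology need not be related to the order topology. Note that if $T\subset S$ is stationary, then $j\in\overline{T\cap j}$ holds for all but nonstationarily many $j\in T$. To see this, apply the definition to the set of exceptions.

Results in the spirit of the following lemma are due to Pol [P] for metrizable spaces and to Fleissner [F] for point-countable bases. The second case of its proof is an instance of Shelah's singular compactness argument [Sh1].

**3.2. Lemma.** Let $Y$ be a $T_1$ space with a point-countable base $\mathcal B$. If $Y$ is not left-separated, then it has a subspace homeomorphic to a stationary space.

*Proof.* Passing to a subspace, we may assume that all subspaces of size less than $\rho=|Y|$ are left-separated. Then $\rho>\omega$, since countable $T_1$ spaces are left-separated. Moreover:

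$(\dagger)$ $Y$ is not the union of a continuous increasing chain of closed sets of size less than $\rho$.

Indeed, otherwise we could concatenate left-separating orders of the first set and of the successive differences.

*Case 1: $\rho$ is regular.* Identify the set $Y$ with $\rho$. By $(\dagger)$, the set $S_0$ of those $j<\rho$ that are not closed subsets of $Y$ is stationary. For $j\in S_0$ pick $y_j\ge j$ in the closure of the set $j$. Let
$$S=\{j\in S_0\colon y_i<j\text{ for all }i\in S_0\cap j\}.$$
Then $S$ is stationary and $j\mapsto y_j$ is one-one on $S$. We use this map to transfer the topology of $\{y_j\colon j\in S\}$ to $S$. This topology is first countable.

Suppose that $T\subset S$ is stationary and that each $y_j$ with $j\in T$ has a neighbourhood $U_j\in\mathcal B$ missing $\{y_i\colon i\in T\cap j\}$. The sets $U_j$ are then distinct, and each $U_j$ contains an ordinal below $j$. By Fodor's theorem a single point lies in $\rho$ of them, contrary to point-countability. So $S$ is a stationary space.

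*Case 2: $\rho$ is singular.* We show that this case cannot occur. By a *separation* of $A\subset Y$ we mean a choice of sets $U_y\in\mathcal B$ with $y\in U_y$, for $y\in A$, such that $y\notin U_z$ or $z\notin U_y$ whenever $y\ne z$. Every left-separated set has a separation, and hence so does every set of size less than $\rho$. We need three facts.

1. Given a separation of $A$ and an infinite $D\subset Y$, at most $|D|$ points $y\in A$ satisfy $U_y\cap D\ne\emptyset$. This holds because $y\mapsto U_y$ is one-one and $\mathcal B$ is point-countable.
2. If $\omega\le|D|<\rho$, then $|\overline D|=|D|$. Otherwise a subset of $\overline D$ of size $|D|^+<\rho$ would contradict 1.
3. If $A$ is closed, $A\subset A'$ and $|A'|<\rho$, then every separation of $A$ extends to $A'$. Just take a separation of $A'\setminus A$ and shrink its members so that they miss $A$.

Let $\sigma=\operatorname{cf}\rho$, and let $\langle\rho_i\colon i<\sigma\rangle$ be a continuous increasing sequence of cardinals with $\rho_0\ge\sigma$ and supremum $\rho$. By recursion on $n<\omega$ we choose closed sets
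$$A^n_i=\{a^n_i(\xi)\colon\xi<\rho_i\}\qquad(i<\sigma)$$
with $|A^n_i|=\rho_i$, together with separations $\langle U^i_y\colon y\in A^n_i\rangle$. We require $\bigcup_iA_i^0=Y$. We let $A^{n+1}_i$ be the closure of
$$\bigcup_{k\le i}A^n_k\ \cup\ \{a^n_k(\xi)\colon i<k<\sigma,\ \xi<\rho_i\}\ \cup\ \{y\in A^n_{i+1}\colon U^{i+1}_y\cap A^n_i\ne\emptyset\}.$$
By 1 and 2 this set has size $\rho_i$. By 3 we can extend the separation of $A^n_i$ to it.

Put $A_i=\bigcup_nA_i^n$. The first term of the displayed union makes the chain $\langle A_i\colon i<\sigma\rangle$ increasing, and the second makes it continuous. The third makes $A_i$ closed in $A_{i+1}$: if $y\in A_{i+1}\cap\overline{A_i}$, then for large $n$ we have $y\in A^n_{i+1}$ and $U^{i+1}_y\cap A^n_i\neq\emptyset$, so $y\in A_i$.

Every point outside $A_i$ lies in $A_{k+1}\setminus A_k$ for some $k\ge i$, and hence lies outside $\overline{A_k}\supset\overline{A_i}$. So all the $A_i$ are closed in $Y$, contradicting $(\dagger)$. ∎

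The principle we need says that a point of $X$ can guess, up to finitely many alternatives, the position it occupies in a copy of $S$.

**3.3. Definition.** Let $S$ be a stationary space on $\rho$ and let $X$ be a space. A function $G\colon X\to[\rho]^{<\omega}$ is an *$S$-guess on $X$* if, for every stationary $T\subset S$ and every continuous one-one map $e\colon T\to X$, there is a $j\in T$ with $j\in G(e(j))$.

**3.4. Lemma.** If there is an $S$-guess on $X$, then there is a colouring $c\colon X\to\omega$ that takes infinitely many values on every continuous one-one image of $S$.

*Proof.* By Solovay's theorem there is a $g\colon\rho\to\omega$ such that each $S_n=S\cap g^{-1}\{n\}$ is stationary. Let $G$ be an $S$-guess and put
$$c(x)=\max\bigl(\{0\}\cup g[G(x)]\bigr).$$
Let $e\colon S\to X$ be continuous and one-one. Applying 3.3 to $e\restriction S_n$ gives a $j\in S_n$ with $j\in G(e(j))$. For this $j$ we have $c(e(j))\ge n$. ∎

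## § 4. The negative half of 1.3

By 3.2 and 3.4, the proof of 1.3 will be complete once we establish the following.

**4.1. Theorem.** ($V=L$) For every stationary space $S$ and every Hausdorff space $X$ there is an $S$-guess on $X$.

Fix a stationary space $S$ on $\rho$. Besides GCH, we use the following three consequences of $V=L$, due to Jensen (see [J] and [D]). Here $\operatorname{acc}C$ denotes the set of limit points of $C$ below $\sup C$.

- (D) There are families $\mathcal D_j\subset\mathcal P(j\times j)$ with $|\mathcal D_j|<\rho$, for $j<\rho$, such that every $A\subset\rho\times\rho$ satisfies $A\cap(j\times j)\in\mathcal D_j$ for club many $j$. For successor $\rho$ this is $\diamondsuit^*_\rho$. For inaccessible $\rho$ take $\mathcal D_j=\mathcal P(j\times j)$.
- ($\square$) One can assign to each singular limit ordinal $\delta$ a club $C_\delta\subset\delta$ of order type less than $\delta$, so that every $\gamma\in\operatorname{acc}C_\delta$ is singular and satisfies $C_\gamma=C_\delta\cap\gamma$.
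- ($\square_\mu$) For every infinite cardinal $\mu$, one can assign to each limit $\delta<\mu^+$ a club $E_\delta\subset\delta$ of order type at most $\mu$, so that $E_\gamma=E_\delta\cap\gamma$ for $\gamma\in\operatorname{acc}E_\delta$.

The first lemma uses ($\square$) in the way that is standard for Friedman's problem on closed copies of $\omega_1$ (cf. [PS]).

**4.2. Lemma.** There is a function $h$ from the ordinals to $\rho$ with the following property. Whenever $\operatorname{cf}\delta=\rho$, there is a continuous, strictly increasing, cofinal $\varphi\colon\rho\to\delta$ such that $h(\varphi(j))=j$ for club many $j$.

*Proof.* Put $h(\gamma)=\gamma$ for $\gamma<\rho$, and $h(\gamma)=h(\operatorname{tp}C_\gamma)$ for singular limit $\gamma>\rho$. Put $h(\gamma)=0$ otherwise.

We argue by induction on $\delta$. For $\delta=\rho$ take the identity. If $\delta>\rho$, then $\delta$ is singular. Let $\psi\colon\bar\delta\to C_\delta$ be the increasing enumeration. Then $\bar\delta<\delta$ and $\operatorname{cf}\bar\delta=\rho$, so there is a suitable $\bar\varphi$ for $\bar\delta$. Let $\varphi=\psi\circ\bar\varphi$.

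For all large limit $j$ we have $\rho<\varphi(j)\in\operatorname{acc}C_\delta$ and $\operatorname{tp}C_{\varphi(j)}=\bar\varphi(j)$. Hence $h(\varphi(j))=h(\bar\varphi(j))$. ∎

For a subset $A$ of a Hausdorff space, let $s(A)$ be the set of limits of convergent sequences from $A$. Then $A\subset s(A)$ and $|s(A)|\le|A|^\omega$.

**4.3. Lemma.** Let $X$ be a Hausdorff space with $|X|=\lambda>\rho$. Then there is a continuous increasing chain $\langle X_\alpha\colon\alpha\le\lambda\rangle$ with the following properties:

- $X_0=\emptyset$, $X_\lambda=X$, and $|X_\alpha|<\lambda$ for $\alpha<\lambda$;
- if $\delta\le\lambda$ and $\operatorname{cf}\delta=\rho$, then $X_\delta$ is a countable union of sets $Z$, each of which satisfies $s(Z\cap X_\gamma)\subset X_{\gamma+1}$ for club many $\gamma<\delta$.

*Proof.* Identify the set $X$ with $\lambda$. Suppose first that $\nu^\omega<\lambda$ for all $\nu<\lambda$. Put $X_{\alpha+1}=s(X_\alpha\cup\{\alpha\})$ and take unions at limits. Then $|X_\alpha|\le(|\alpha|+\omega)^\omega$, and the single set $Z=X_\delta$ works.

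By GCH, the only other possibility is that $\lambda=\mu^+$ with $\operatorname{cf}\mu=\omega$. Fix infinite cardinals $\mu_n$ increasing to $\mu$, and a sequence $\langle E_\delta\rangle$ as in ($\square_\mu$). Put $E_{\eta+1}=\{\eta\}$.

We define sets $K_n(\delta)\subset\delta$ by recursion on $\delta<\lambda$, in the manner of the walks of [T]. For $\xi<\delta$ let $\eta=\min(E_\delta\setminus\xi)$, and declare
$$\xi\in K_n(\delta)\iff\operatorname{tp}(E_\delta\cap\xi)<\mu_n\ \text{ and }\ \xi\in K_n(\eta)\cup\{\eta\}.$$
By induction on $\delta$ we have $|K_n(\delta)|\le\mu_n$, and the sets $K_n(\delta)$ increase with $n$ and have union $\delta$. If $\gamma\in\operatorname{acc}E_\delta$, then for $\xi<\gamma$ the defining condition is the same for $\gamma$ as for $\delta$. Hence
$$K_n(\delta)\cap\gamma=K_n(\gamma).$$

Since $\mu_n^\omega<\mu$, we can choose a continuous, strictly increasing sequence of ordinals $\langle\xi_\alpha\colon\alpha<\lambda\rangle$ below $\lambda$ such that $\xi_0=0$ and $s(K_n(\xi_\alpha))\subset\xi_{\alpha+1}$ for all $\alpha$ and $n$. Let $X_\alpha=\xi_\alpha$.

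If $\operatorname{cf}\delta=\rho$, then $\delta<\lambda$, and $\xi_\gamma\in\operatorname{acc}E_{\xi_\delta}$ for club many $\gamma<\delta$. For these $\gamma$ we have $K_n(\xi_\delta)\cap X_\gamma=K_n(\xi_\gamma)$. So the sets $Z=K_n(\xi_\delta)$, for $n<\omega$, are as required. ∎

*Proof of 4.1.* We use induction on $\lambda=|X|$.

*Case 1: $\lambda\le\rho$.* We may assume that $X\subset\rho$ as a set. Let $j\in S$, and let $d\in\mathcal D_j$ be a function from a subset of $S\cap j$ into $X$ with $j\in\overline{\operatorname{dom}d}$. Since $X$ is Hausdorff, there is at most one $x\in X$ such that $d\cup\{\langle j,x\rangle\}$ is continuous at $j$. Let $L_j$ be the set of all points $x$ obtained in this way as $d$ varies. Then $|L_j|<\rho$.

Put $G(x)=\{j\}$ if $j$ is the least ordinal with $x\in L_j$. Put $G(x)=\emptyset$ if there is no such ordinal.

Let $T\subset S$ be stationary and let $e\colon T\to X$ be continuous and one-one. Club many $j<\rho$ satisfy
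$$e[T\cap j]\subset j,\qquad e^{-1}[j]\subset j,\qquad e\restriction j\in\mathcal D_j,\qquad\bigcup_{i\in S\cap j}L_i\subset j.$$
Choose such a $j\in T$ with $j\in\overline{T\cap j}$. Then $d=e\restriction j$ witnesses that $e(j)\in L_j$. As $e(j)\ge j$, this point belongs to no $L_i$ with $i<j$. Thus $G(e(j))=\{j\}$.

*Case 2: $\lambda>\rho$.* Take $h$ from 4.2 and the chain $\langle X_\alpha\rangle$ from 4.3. By the inductive hypothesis there is an $S$-guess $G_\alpha$ on each $X_{\alpha+1}\setminus X_\alpha$. Define
$$G(x)=G_\alpha(x)\cup\{h(\alpha)\}\qquad\text{for }x\in X_{\alpha+1}\setminus X_\alpha.$$

Let $T\subset S$ be stationary and let $e\colon T\to X$ be continuous and one-one. Put $T_\alpha=e^{-1}[X_\alpha]$, and let $\delta\le\lambda$ be least such that $T_\delta$ is stationary.

If $\delta=\alpha+1$, then $T_\delta\setminus T_\alpha$ is stationary and $e$ maps it into $X_{\alpha+1}\setminus X_\alpha$. In this case $G_\alpha$ supplies the required $j$.

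So assume that $\delta$ is a limit ordinal. We cannot have $\operatorname{cf}\delta<\rho$, because the nonstationary ideal is $\rho$-complete. We cannot have $\operatorname{cf}\delta>\rho$, because $|T|=\rho$. Hence $\operatorname{cf}\delta=\rho$.

Take $\varphi\colon\rho\to\delta$ as in 4.2. Among the countably many sets given by 4.3, pick a $Z$ such that $T'=e^{-1}[Z]$ is stationary. Club many limit ordinals $j<\rho$ satisfy all of the following:

1. $h(\varphi(j))=j$;
2. $s(Z\cap X_{\varphi(j)})\subset X_{\varphi(j)+1}$;
3. $e[T'\cap j]\subset X_{\varphi(j)}$;
4. $j\notin T_{\varphi(i)}$ for every $i<j$.

For 4, take the diagonal intersection of clubs that avoid the nonstationary sets $T_{\varphi(i)}$.

Choose such a $j\in T'$ with $j\in\overline{T'\cap j}$. Since $S$ is first countable, some sequence from $T'\cap j$ converges to $j$. By 3 its image under $e$ lies in $Z\cap X_{\varphi(j)}$, so $e(j)\in X_{\varphi(j)+1}$ by 2. On the other hand, 4 and the continuity of $\varphi$ and of the chain give $e(j)\notin X_{\varphi(j)}$. Therefore
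$$j=h(\varphi(j))\in G(e(j)).$$
This proves 4.1, and with it 1.3. ∎

*Remark.* We have proved more than (c)$\Rightarrow$(a). In $L$, let $Y$ be any space with a stationary subspace. Then every Hausdorff space has a countable colouring that takes infinitely many values on each continuous one-one image of $Y$.

## § 5. The proof of 1.4

As in [HJSh], we reflect a pair of cardinals $(\mu^+,\mu)$ to a pair $(\nu^+,\nu)$ below the supercompact cardinal and then make $\nu$ countable. Let $\kappa$ be supercompact, and let $\mathcal Y$ be the set of all $Y$ such that $Y\subset{}^\omega\nu$ and $|Y|=\nu^+$ for some infinite cardinal $\nu<\kappa$.

**5.1. Lemma.** Some $Y\in\mathcal Y$ satisfies $(*)$.

*Proof.* Suppose not. Then for each $Y\in\mathcal Y$ there is a cardinal $\theta_Y$ such that every ultrametric space has a colouring with $\theta_Y$ colours that is constant on no isometric copy of $Y$. Choose a cardinal $\mu$ of cofinality $\omega$ that is larger than $\kappa$ and than $\prod_{Y\in\mathcal Y}\theta_Y$. For each $Y\in\mathcal Y$ fix such a colouring $c_Y$ of ${}^\omega\mu$.

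Since $\mu^\omega\ge\mu^+$, there is a set $B\subset{}^\omega\mu$ of size $\mu^+$ on which every $c_Y$ is constant. So $B$ contains no isometric copy of a member of $\mathcal Y$.

Let $\pi\colon V\to M$ be an elementary embedding with critical point $\kappa$ such that $\pi(\kappa)>\mu^+$ and $M$ is closed under $\mu^+$-sequences. Then $B$ and $\pi\restriction B$ belong to $M$, and $B\in\pi(\mathcal Y)$. For $x\in B$ we have $\pi(x)=\pi\circ x$, so $\pi\restriction B$ is an isometric embedding of $B$ into $\pi(B)$.

Thus, in $M$, the set $\pi(B)$ contains an isometric copy of a member of $\pi(\mathcal Y)$. This contradicts elementarity. ∎

**5.2. Lemma.** If $Y$ satisfies $(*)$, then it still does so in every set-generic extension.

*Proof.* Let $P$ be a notion of forcing and let $\theta$ be given. Let $X$ witness $(*)$ for $|P|\cdot\theta$ colours. Suppose that $p$ forces $\dot c$ to map $X$ into $\theta$.

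For each $x\in X$ choose $q_x\le p$ and $i_x<\theta$ such that $q_x\Vdash\dot c(x)=i_x$. The map $x\mapsto\langle q_x,i_x\rangle$ has a constant value $\langle q,i\rangle$ on an isometric copy of $Y$. Then $q\le p$ forces $\dot c$ to be constant on this copy. ∎

These two lemmas prove the first part of 1.4. Fix $Y\subset{}^\omega\nu$ as in 5.1, with $|Y|=\nu^+$.

For (i), start from a model in which $\kappa$ is supercompact and GCH holds, and force with $\operatorname{Col}(\omega,\nu)$. This forcing has size $\nu$, so it preserves GCH and turns $\nu^+$ into $\omega_1$. The space $Y$ becomes separable of size $\aleph_1$, and it retains $(*)$ by 5.2.

For (ii), follow the collapse by a c.c.c. forcing that makes $\mathrm{MA}_{\aleph_1}$ true. Again $Y$ is separable, has size $\aleph_1$ and satisfies $(*)$. Call a subset of $2^\omega$ *$\aleph_1$-dense* if it meets every nonempty open set in exactly $\aleph_1$ points. By a theorem of Baldwin and Beaudoin [BB], $\mathrm{MA}_{\aleph_1}$ implies that any two $\aleph_1$-dense subsets of $2^\omega$ are homeomorphic.

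Remove from $Y$ the union of its countable open sets, and embed the remainder $Y'$ in $2^\omega$. The closure of $Y'$ is a Cantor set, and $Y'$ is $\aleph_1$-dense in it.

Now let $W$ be any separable metrizable space of size $\aleph_1$. Since $\aleph_1<2^{\aleph_0}$, the space $W$ is zero-dimensional, so it embeds in an $\aleph_1$-dense subset of $2^\omega$. Hence $W$ embeds in $Y'$, and the spaces that witness $(*)$ for $Y$ witness (e) for $W$. ∎
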